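\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fY}{{\mathfrak Y}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Ext}{\operatorname{Ext}}

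\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{propE}{Proposition E}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title{Singular Symplectic Varieties and Birational Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The minimal model program leads from hyperk\"ahler manifolds to singular symplectic varieties, and these are now studied on the same footing as the smooth ones. Hu and Yau \cite[Theorem A]{HY} proved that the exceptional locus of a small contraction of a smooth projective symplectic variety is coisotropic, and that its null foliation is given by the generic fibers. Their proof counts deformations of rational curves, and the count needs the source to be smooth. In this paper we prove the theorem with {\it arbitrary} symplectic singularities. We then determine how far it extends to the loci where the fiber dimension jumps.

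All varieties are algebraic over $\C$. Following Beauville \cite{Be}, a {\it symplectic variety} is a normal variety $X$ with a symplectic form $\omega_X$ on $X_{reg}$ that extends to a regular form on a resolution. A birational morphism $\pi:X\to Z$ of symplectic varieties is {\it symplectic} if $\pi^*\omega_Z=\omega_X$ on a dense open set. Every proper birational morphism from a symplectic variety onto a normal variety is of this kind. We write $\Exc(\pi)$ for the set of points at which $\pi$ is not a local isomorphism.

\begin{thmA}
Let $\pi:X\to Z$ be a symplectic birational morphism, $B$ an irreducible component of $\Exc(\pi)$, and $S$ the closure of $\pi(B)$. Then $B$ is not contained in $\Sing X$. If $b\in B$ is generic and $F$ is the fiber of $B\to S$ through $b$, then
$$T_bF=(T_bB)^\perp .$$
In particular,
\begin{enumerate}
\item $B$ is coisotropic, and the generic leaves of its null foliation are the components of the generic fibers;
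\item $\dim F=\codim B$ and $\codim S=2\codim B$.
\end{enumerate}
\end{thmA}

The variety $X$ need not be smooth, terminal or $\Q$-factorial, and $\pi$ need not be small, projective or even proper. The first assertion is special to symplectic geometry. For example, the quotient of the total space of $\cO_{\PP^1}(-1)^{\oplus2}$ by $\pm1$ has a crepant contraction whose exceptional locus is its singular locus.

The first consequence is a purity theorem.

\begin{thmB}
Let $\pi:X\to Z$ be a proper birational morphism from a symplectic variety of dimension $2n$ onto a normal variety. Every component of $\Exc(\pi)$ has dimension at least $n$, and it is Lagrangian exactly when it is contracted to a point. If $\pi$ is injective on $X_{reg}$, then $\pi$ is an isomorphism.
\end{thmB}

Since Theorem A does not require properness, it also applies to rational maps. Call a subvariety {\it algebraically coisotropic} if it meets $X_{reg}$, is coisotropic there, and its null foliation is generically given by the fibers of a rational map.

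\begin{thmC}
Let $X$ be a projective symplectic variety and $D$ a big Cartier divisor. All components of the stable base locus $\bB(D)$ and of the augmented base locus $\bB_+(D)$ are algebraically coisotropic. The same holds for the locus where a birational map between $\Q$-factorial terminal projective symplectic varieties is not a local isomorphism.
\end{thmC}

We next turn to special fibers. For a proper birational morphism $\pi:X\to Z$ put
$$Z_k=\{z\in Z:\dim\pi^{-1}(z)\ge k\}.$$
Call a component $T$ of $Z_k$ {\it relevant} if $\codim T=2d$, where $d$ is the dimension of the fiber over a generic point of $T$. By Theorem A every component of $Z_1$ is relevant. Hu and Yau conjectured that contractions of smooth projective symplectic varieties are strictly semismall \cite[Conjecture 6.5]{HY}, which would give the same for all $k$. We prove the case $k=2$.

\begin{thmD}
Let $\pi:X\to Z$ be a projective birational morphism from a smooth symplectic variety onto a normal variety. Then every component of $Z_2$ is relevant.
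\end{thmD}

For instance, an isolated two-dimensional fiber can occur only when $\dim X=4$. Although $X$ is smooth here, the proof applies Theorem A to a possibly singular space of rational curves. Examples settle all the remaining cases.

\begin{propE}
Theorem D fails for singular $X$. For smooth projective $X$ it fails with $Z_k$ in place of $Z_2$, for every $k\ge3$. There are small contractions of projective hyperk\"ahler manifolds that are not strictly semismall.
\end{propE}

We close the introduction with the relation to earlier work. For smooth $X$, forms of Theorem A were obtained by Hu--Yau \cite{HY}, Wierzba \cite{Wi}, Namikawa \cite{Na1}, Kaledin \cite{Ka1} and Cho--Miyaoka--Shepherd-Barron \cite{CMSB}; see also \cite[\S4]{BL}. Symplectic resolutions of isolated singularities are classified in \cite{WW}, \cite{CMSB} and, most recently, \cite{LL}. For hyperk\"ahler manifolds Theorem C is due to Denisi and R\'{\i}os Ortiz \cite{DR}. Rational curves and exceptional divisors on singular symplectic varieties are studied in \cite{LMP}. Theorem D builds on Wierzba's analysis of one-dimensional fibers \cite{Wi}. The examples use a standard Nakajima quiver variety and the local description of moduli spaces by Arbarello and Sacc\`a \cite{AS}; we claim no novelty for the local model.

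The inclusion $T_bF\subset(T_bB)^\perp$ is the familiar semismallness argument \cite{Na1,Ka2}. The new content of Theorem A is the reverse inclusion, together with $B\not\subset\Sing X$. Its proof combines two known ideas. One is the dimension inequality for the two sides of a flip \cite[Lemma 5-1-17]{KMM}. Applied to $X$ and its flop, it falls short by one. The other is Kaledin's twistor deformation \cite{Ka1,Ka3}, used for terminal singularities by Namikawa \cite{Na2}. It raises the dimension of the ambient space by one and leaves both exceptional loci unchanged.

\section{Singular symplectic varieties}

A symplectic variety $X$ has trivial canonical class and canonical singularities \cite{Be}. In particular its singularities are rational and Cohen--Macaulay. By normality the Poisson bracket extends to $\cO_X$, so every local function $f$ has a Hamiltonian vector field $H_f$, with $\iota_{H_f}\omega=df$ on $X_{reg}$. We use the following two results.

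\begin{thm}[\cite{Ke}]\label{pull}
For every morphism $f:V\to X$ of varieties with log terminal singularities there is a pull-back $f^*$ of reflexive differential forms. It is compatible with composition and agrees with the usual pull-back on $V_{reg}\cap f^{-1}(X_{reg})$.
\end{thm}

Thus $\omega|_V$ is defined for every smooth locally closed $V\subset X$, even if $V\subset\Sing X$.

\begin{thm}[{\cite[Corollary 4.7]{GKK}}]\label{lift}
Every variety $X$ has a projective resolution $\mu:\widetilde X\to X$, an isomorphism over $X_{reg}$, to which all vector fields on open subsets of $X$ lift.
\end{thm}

\begin{lem}\label{transfer}
Let $X$ be symplectic and $Z$ normal. Assume that $X$ and $Z$ have a common resolution, and that every prime divisor on $Z$ is the strict transform of one on $X$. Then $\omega_X$ makes $Z$ a symplectic variety.
\end{lem}
\begin{proof}
The form is regular on the common resolution. It is non-degenerate at the generic point of every divisor of $Z$, hence on all of $Z_{reg}$.
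\end{proof}

Put $X^{(0)}=X$ and $X^{(i+1)}=\Sing X^{(i)}$, with the reduced structure. The {\it strata} of $X$ are the components of the sets $X^{(i)}\setminus X^{(i+1)}$. The next lemma is due to Kaledin \cite[Theorem 2.3]{Ka2}. We give a proof in terms of Theorem \ref{pull}.

\begin{lem}\label{strata}
For every stratum $\Lambda$ the form $\omega|_\Lambda$ is non-degenerate, and the Hamiltonian vector fields span $T\Lambda$. In particular $\dim\Lambda$ is even.
\end{lem}
\begin{proof}
A derivation preserves the singular locus, and it preserves the components of any closed subset that it preserves. So $H_f$ is tangent to $\Lambda$, and its lift to $\widetilde X$ is tangent to each component of $\mu^{-1}(\Lambda)$. Choose a smooth open subset $V$ of such a component that maps submersively to $\Lambda$. Restricting the identity $\iota_{H_f}\mu^*\omega=\mu^*df$ to $V$ gives
$$\iota_{H_f}(\omega|_\Lambda)=d(f|_\Lambda)$$
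on a dense open subset of $\Lambda$, hence wherever $f$ is defined. The forms $d(f|_\Lambda)$ span every cotangent space of $\Lambda$, and the lemma follows.
\end{proof}

\begin{lem}\label{upper}
Let $\pi:X\to Z$ be a symplectic birational morphism and $B\subset X$ any irreducible closed subvariety. Let $S$ be the closure of $\pi(B)$, put $r=\dim B-\dim S$, and let $\Lambda$ be the stratum containing the generic point of $B$. For generic $b\in B$, the fiber $F$ of $B\to S$ through $b$ satisfies $T_bF\subset(T_bB)^\perp$ inside $T_b\Lambda$. Hence
$$\dim S+2r\le\dim\Lambda\le\dim X.$$
\end{lem}
\begin{proof}
Choose smooth dense open subsets $B^0\subset B\cap\Lambda$ and $S^0\subset S$ such that $B^0\to S^0$ is a submersion. By Theorem \ref{pull}, $\omega_X|_{B^0}$ is the pull-back of $\omega_Z|_{S^0}$. This gives the inclusion. By Lemma \ref{strata} it implies $r\le\dim\Lambda-\dim B$.
\end{proof}

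\section{Twistor deformations}

The constructions of this section follow Kaledin \cite{Ka1,Ka3} and Namikawa \cite[\S5]{Na2}. We need them with no assumption on the singularities, so we include proofs.

Let $Y$ be a symplectic variety. Give the sheaf of graded rings $\cP=\bigoplus_{m\in\Z}\cO_Y[[t]]\,z^m$ the Poisson bracket
$$\{az^m,bz^k\}=\big(\{a,b\}_Y+k\,(\partial_ta)\,b-m\,a\,(\partial_tb)\big)z^{m+k}.$$
It is the product of the bracket of $Y$ and the bracket $\{t,z\}=z$. Let $\cG$ be the sheaf of groups of graded $\C[[t]]$-algebra automorphisms of $\cP$ that preserve the bracket and induce the identity on $\cP_0/t\cP_0=\cO_Y$. For $k\ge1$ let $\cG_k\subset\cG$ consist of those that are the identity modulo $t^k$.

\begin{lem}\label{group}
We have $\cG/\cG_1\cong\cO_Y^*$. For $k\ge1$ the group $\cG_k/\cG_{k+1}$ is central in $\cG/\cG_{k+1}$ and isomorphic to $\cO_Y$.
\end{lem}
\begin{proof}
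The map $\phi\mapsto\phi(z)/z \bmod t$ is a homomorphism $\cG\to\cO_Y^*$ with kernel $\cG_1$. Given $g\in\cO_Y^*$, the derivation $\delta=g^{-1}\{g,\cdot\}_Y$ preserves the bracket of $Y$. Put $\phi(f)=e^{t\delta}f$ for $f\in\cO_Y$, and $\phi(z)=gz$. Then $\{t,gz\}=gz$ and
$$\{\phi(f),\phi(z)\}=\big(\{e^{t\delta}f,g\}_Y+g\,\delta e^{t\delta}f\big)z=0 .$$
So $\phi\in\cG$, and the homomorphism is onto.

Let $\phi\in\cG_k$. Write $\phi(f)\equiv f+t^k\xi(f)$ and $\phi(z)\equiv(1+t^kh)z$ modulo $t^{k+1}$. The coefficient of $t^{k-1}z$ in $\{\phi(f),\phi(z)\}=0$ is $k\xi(f)$, so $\xi=0$. Modulo $t^{k+1}$, therefore, $\phi$ multiplies $\cP_m$ by $1+mt^kh$. This commutes with $\cG$ modulo $t^{k+1}$. Every $h$ occurs, as is seen by exponentiating the derivation $\{t^{k+1}h/(k+1),\cdot\}$.
\end{proof}

\begin{defn}
Let $L$ be a line bundle on $Y$. A {\it twistor deformation} of $(Y,L)$ is a sheaf of graded $\C[[t]]$-algebras $\cT=\bigoplus_m\cT_m$, glued from local copies of $\cP$ by a $\cG$-valued cocycle that lifts the cocycle of $L$.
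\end{defn}

Then $\fY=(Y,\cT_0)$ is a flat formal scheme over $\C[[t]]$, each $\cT_m$ is a line bundle on it, and $\cT_m/t\cT_m=L^m$. The substitution $z\mapsto z^{-1}$, $t\mapsto-t$ preserves the bracket. It turns a twistor deformation of $(Y,L)$ into one of $(Y,L^{-1})$.

\begin{lem}\label{exist}
If $H^2(Y,\cO_Y)=0$, then $(Y,L)$ has a twistor deformation. If $H^1(Y,\cO_Y)=0$, then any two are isomorphic by an isomorphism that is the identity modulo $t$.
\end{lem}
\begin{proof}
Take a finite affine cover trivializing $L$ and lift the transition functions to $\cG$. Suppose that the lifts form a cocycle modulo $\cG_k$. By Lemma \ref{group} their failure to do so modulo $\cG_{k+1}$ is a \v Cech $2$-cocycle in $\cO_Y$. If it is a coboundary, we can correct the lifts by elements of $\cG_k$. The corrections converge $t$-adically.

Two cocycles lifting $L$ can be made to agree modulo $\cG_1$ on a common affine cover. If they agree modulo $\cG_k$, they differ modulo $\cG_{k+1}$ by a $1$-cocycle in $\cO_Y$. If it is a coboundary, a change of charts by elements of $\cG_k$ removes it. These changes converge as well.
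\end{proof}

For the rest of this section let $Y\to Z$ be a projective birational morphism onto a normal affine variety of dimension $2n$. Let $L$ be a relatively ample line bundle such that $\bigoplus_{m\ge0}H^0(Y,L^m)$ is generated in degree one over $\cO(Z)$. By Kawamata--Viehweg vanishing, $H^i(Y,L^m)=0$ for $i>0$ and $m\ge0$. So a twistor deformation $\cT$ exists. Put
$$\cR_m=H^0(Y,\cT_m),\qquad\cA=\cR_0,\qquad\cY=\Proj\bigoplus_{m\ge0}\cR_m .$$

For $m\ge0$ the module $\cR_m$ is $t$-adically complete and has no $t$-torsion. The vanishing gives $\cR_m/t\cR_m=H^0(Y,L^m)$. It follows that $\cA$ is a Noetherian domain with $t$ in its Jacobson radical and $\cA/t\cA=\cO(Z)$. It is Cohen--Macaulay, hence universally catenary, and all its maximal ideals have height $2n+1$. By Nakayama's lemma $\bigoplus_{m\ge0}\cR_m$ is generated by the finite $\cA$-module $\cR_1$. This ring is a domain, because its reduction modulo $t$ is one.

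Thus $\cY$ is integral and projective over $\cA$. Its $t$-adic completion is $\fY$, with $\cO(1)$ corresponding to $\cT_1$. Indeed, the natural map between the two flat formal schemes is an isomorphism modulo $t$. By the theorem on formal functions, $H^0(\cY,\cO(m))=\cR_m$.

\begin{prop}\label{nocurves}
The morphism $\cY\to\Spec\cA$ is an isomorphism over $\{t\ne0\}$. In particular $\cR_1[1/t]$ is an invertible $\cA[1/t]$-module.
\end{prop}
\begin{proof}
Since $H^0(\cY,\cO)=\cA$, it suffices to show that the fibers over $\{t\neq0\}$ are finite.

We first resolve the family. Let $\mu:\widetilde Y\to Y$ be as in Theorem \ref{lift}. Each gluing map of $\fY$ is the identity modulo $t$, so it equals $\exp(\sum_{k\ge1}t^k\xi_k)$ for some vector fields $\xi_k$. It therefore lifts uniquely to $\cO_{\widetilde Y}[[t]]$. The lifts define a formal deformation $\widetilde\fY\to\fY$ of $\mu$. An ample line bundle on $\widetilde Y$ extends to $\widetilde\fY$, as $H^2(\widetilde Y,\cO)=0$. By Grothendieck's existence theorem \cite[5.4.1, 5.4.5]{EGA}, $\widetilde\fY\to\fY$ is the completion of a projective morphism $\widetilde\cY\to\cY$. This morphism is flat over the points of $Y_{reg}$, so it is dominant, and hence surjective.

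On the $i$-th chart of $\widetilde\fY$ let $\omega_i$ be the constant extension of $\mu^*\omega$. We view it as a continuous $2$-form over $\C$. Over $Y_{reg}$ the bracket of $\cP$ is the inverse of $\omega_i+\epsilon\,dt\wedge d\log z_i$, for a fixed sign $\epsilon$. The gluing maps preserve the bracket, so they preserve this form. If $z_j=G_{ij}z_i$, we obtain
\begin{equation}\label{forms}
\omega_i-\omega_j=\epsilon\,dt\wedge d\log G_{ij}.
\end{equation}
This holds over $Y_{reg}$, hence on the whole overlap in $\widetilde\fY$. The $G_{ij}$ are transition functions for the pull-back of $\cO(1)$.

Now suppose that the fiber of $\cY$ over some closed point $\fp$ of $\Spec\cA[1/t]$ has positive dimension. The Noetherian domain $\cA/\fp$ becomes a field on inverting the non-unit $t$, so it has dimension one. Then $\cA/(\fp,t)$ is finite over $\C$, and by completeness $\cA/\fp$ is finite over $\C[[t]]$. Its normalization is $O=\C[[s]]$, with $s^e=t$ for some $e\geq1$.

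The fiber of $\widetilde\cY$ over $\fp$ contains an integral curve that is not contracted in $\cY$. Its normalization $C$ is a smooth projective curve over $K=\C((s))$, and $\deg\cO(1)|_C>0$. Resolve the closure of this curve in $\widetilde\cY\otimes_\cA O$. We get a regular projective model $\cC$ of $C$ over $O$, whose special fiber has normal crossings, and a morphism $\cC\to\widetilde\cY$.

On the completion $\widehat\cC$ consider the map of coherent sheaves of continuous forms
$$\kappa:\Omega^1_{\widehat\cC/O}\longrightarrow\Omega^2_{\widehat\cC/\C},\qquad\alpha\longmapsto ds\wedge\alpha .$$
In formal coordinates at a closed point we have $s=x^ay^b$ with $a>0$. Contraction with $x\partial_x$ shows that $s$ kills the kernel and the cokernel of $\kappa$. So the kernel of $H^1(\kappa)$ is a torsion module.

The cocycle $d\log G_{ij}$ represents, up to sign, the class
$$c=c_1(\cO(1))\in H^1(\widehat\cC,\Omega^1_{\widehat\cC/O})=H^1(\cC,\Omega^1_{\cC/O}).$$
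By (\ref{forms}), $H^1(\kappa)$ kills $es^{e-1}c$. Hence $c$ is torsion, and it vanishes in $H^1(C,\Omega^1_{C/K})$. But its trace there is $\deg\cO(1)|_C\ne0$, a contradiction.
\end{proof}

\section{Birational morphisms and the null foliation}

Let $\pi:X\to Z$ be a symplectic birational morphism, with $\dim X=2n$. By Zariski's main theorem, $\Exc(\pi)$ is the union of the positive-dimensional components of the fibers, and $\pi$ is an open immersion on its complement.

We recall a consequence of \cite{BCHM}. If $Z$ is an affine symplectic variety and $D$ is any Weil divisor on it, then $\bigoplus_{m\ge0}H^0(Z,mD)$ is finitely generated. To see this, take a small $\Q$-factorialization \cite[Corollary 1.4.3]{BCHM}, and apply \cite[Theorem 1.2]{BCHM} to a small multiple of an effective divisor equivalent to $D$. The variety
$$Z(D)=\Proj\bigoplus_{m\ge0}H^0(Z,mD)$$
is normal and small over $Z$, and $D$ is relatively ample on it \cite[Lemma 6.2]{KM}. It is symplectic by Lemma \ref{transfer}.

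\begin{lem}\label{reduce}
Let $B$ be a component of $\Exc(\pi)$ with $\codim B\ge2$. After shrinking $Z$ to an affine open subset, some neighborhood of the generic point of $B$ is isomorphic over $Z$ to an open subset of some $Z(D)$.
\end{lem}
\begin{proof}
Shrink $Z$ and $X$ around the generic points of $\pi(B)$ and $B$, so that both are affine and $\Exc(\pi)=B$. Then $X\setminus B$ is an open subset of $Z$. Let $D$ be the divisorial part of its complement. By normality
$$\cO(X)=\cO(X\setminus B)=\bigcup_{m\ge0}H^0(Z,mD).$$
The right side is the ring of the affine chart of $Z(D)$ defined by $1\in H^0(Z,D)$.
\end{proof}

\begin{prop}\label{lower}
Let $Z$ be an affine symplectic variety of dimension $2n$, and put $Y=Z(D)$ and $Y^+=Z(-D)$. Let $B$ be a component of the exceptional locus of $Y\to Z$, with image $S$. Then there is an irreducible closed subvariety $B^+\subset Y^+$ with image $S$ such that
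$$\dim B+\dim B^+-\dim S\ge2n .$$
\end{prop}
\begin{proof}
Replace $D$ by a multiple, so that the section rings of $D$ and $-D$ are generated in degree one. Then $D$ is Cartier on $Y$ and on $Y^+$. Let $\Sigma\subset Z$ be the locus where $D$ is not Cartier. It is the zero set of the ideal $J=H^0(Z,D)\cdot H^0(Z,-D)$.

Both $Y$ and $Y^+$ are isomorphic to $Z$ over $U=Z\setminus\Sigma$. Their fibers over $\Sigma$ are connected and of positive dimension, since otherwise $D$ would be Cartier there. So their exceptional loci are the preimages of $\Sigma$. These have codimension at least $2$, and hence $\codim\Sigma\ge3$. As $Z$ is affine and Cohen--Macaulay, $H^1(U,\cO_U)=0$.

Choose twistor deformations $\cT$ of $(Y,\cO_Y(D))$ and $\cT^+$ of $(Y^+,\cO_{Y^+}(D))$. By Lemma \ref{exist} we may identify their restrictions to $U$. Locally $\cT_m$ and $\cT^+_m$ are isomorphic to $\cO[[t]]$, so their sections extend across subsets of codimension $2$. Therefore
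$$\cR_m:=H^0(Y,\cT_m)=H^0(U,\cT_m)=H^0(Y^+,\cT^+_m)\qquad(m\in\Z).$$
We apply \S3 to $Y$ for $m\ge0$ and to $Y^+$ for $m\le0$. The ring $\cR=\bigoplus_{m\in\Z}\cR_m$ reduces modulo $t$ to the domain $\bigoplus_{m\in\Z} H^0(Z,mD)$, so it is a domain. We obtain two schemes
$$\cY=\Proj\bigoplus_{m\ge0}\cR_m,\qquad\cY^+=\Proj\bigoplus_{m\ge0}\cR_{-m}$$
over the same ring $\cA=\cR_0$. Their reductions modulo $t$ are $Y$ and $Y^+$.

Let $\cJ=\cR_1\cR_{-1}\subset\cA$. Its image modulo $t$ is $J$. We claim that its zero set $V(\cJ)$ is $\Sigma$. By Proposition \ref{nocurves}, $\cJ[1/t]$ is an invertible ideal. So a component of $V(\cJ)$ that is not contained in $\{t=0\}$ has codimension one. It meets $\{t=0\}=Z$, because $t$ lies in the Jacobson radical. As $\cA$ is catenary, the intersection is a divisor in $Z$. This divisor would lie in $\Sigma$, which is impossible. The claim follows.

Let $W=\Proj\bigoplus_{m\ge0}\cJ^m$ be the blow-up of $\cJ$. The surjections $\cR_m\otimes_\cA\cR_{-m}\to\cJ^m$ give a closed embedding
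$$W\subset\cY\times_\cA\cY^+ .$$
The projection $W\to\cY$ is proper and birational, hence surjective. The exceptional Cartier divisor of $W$ is supported on the preimage of $\Sigma$. So its support lies in $Y\times_ZY^+$ and maps onto the exceptional locus of $Y$. Choose a component $E$ of it whose image is $B$, and let $B^+$ be the image of $E$ in $Y^+$.

The scheme $W$ is integral, and it is projective and birational over the universally catenary ring $\cA$. Its local rings at closed points therefore have dimension $2n+1$. Hence $\dim E=2n$. Since $E$ lies in $B\times_SB^+$ and dominates $S$, we get $2n\le\dim B+\dim B^+-\dim S$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $r=\dim B-\dim S$. A generic point of $B$ lies on no other component of $\Exc(\pi)$, so $r\ge1$. By Lemma \ref{upper} it is enough to prove
\begin{equation}\label{goal}
\dim S+2r\ge2n .
\end{equation}
Indeed, (\ref{goal}) forces $\Lambda=X_{reg}$ and $r=\codim B$ in that lemma. The inclusion $T_bF\subset(T_bB)^\perp$ is then an equality.

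If $B$ is a divisor, then $\dim S+2r=2n-1+r\ge2n$. Otherwise, by Lemma \ref{reduce}, we may assume that $X=Z(D)$. Take $B^+$ from Proposition \ref{lower} and put $r^+=\dim B^+-\dim S$. Then
$$(\dim S+2r)+(\dim S+2r^+)\ge4n .$$
By Lemma \ref{upper} for $Z(-D)\to Z$, the second term is at most $2n$. This proves (\ref{goal}).
\end{proof}

\section{Lagrangian subvarieties and base loci}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{transfer}, Theorem A applies. A component $B$ of codimension $r$ has an image of dimension $2n-2r$. So $r\le n$, with equality exactly when the image is a point. A coisotropic subvariety of dimension $n$ is Lagrangian. If $\pi$ is injective on $X_{reg}$, then $\Exc(\pi)\subset\Sing X$, so $\Exc(\pi)$ is empty.
\end{proof}

Let $D$ be a big $\Q$-Cartier divisor on a normal projective variety $X$, and let $A$ be an ample Cartier divisor. Recall that $\bB_+(D)=\bB(D-\epsilon A)$ for all small rational $\epsilon>0$. By \cite[Theorem A]{BCL}, $X\setminus\bB_+(D)$ is the largest open subset of $X\setminus\bB(D)$ on which the map defined by $|mD|$ is an isomorphism onto its image, for all large and divisible $m$.

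\begin{proof}[Proof of Theorem C]
Let $B$ be a component of $\bB(D)$ or of $\bB_+(D)$. Since $K_X\sim0$ and $X$ is log terminal, the ring $\bigoplus_{a,b\ge0}H^0(X,aD+bA)$ is finitely generated \cite[Corollary 1.1.9]{BCHM}. Fix homogeneous generators. The non-negative rational pairs $(a,b)$ with $B\not\subset\bB(aD+bA)$ form the cone spanned by the degrees of the generators that do not vanish on $B$. So there is a least rational $\tau\ge0$ with $B\not\subset\bB(D+\tau A)$. Put $D'=D+\tau A$.

If $\tau>0$, then $B\subset\bB_+(D')\subset\bB(D)\subset\bB_+(D)$. If $\tau=0$, then $B$ is a component of $\bB_+(D)$. In both cases $B$ is a component of $\bB_+(D')$ that meets $V=X\setminus\bB(D')$.

Let $Z$ be the $\Proj$ of the section ring of $D'$. It is the log canonical model of $(X,\Delta)$, for an effective $\Delta\sim_\Q\epsilon D'$ with $\epsilon$ small. So $Z$ is normal and $X\dashrightarrow Z$ is a birational map that extracts no divisor. By Lemma \ref{transfer}, $V\to Z$ is a symplectic birational morphism. Its exceptional locus is $V\cap\bB_+(D')$, and Theorem A gives the first assertion.

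Now let $\Phi:X\dashrightarrow X'$ be a birational map of $\Q$-factorial terminal projective symplectic varieties. Both are minimal models, so $\Phi$ is an isomorphism in codimension one. Let $D$ be a Cartier multiple of the strict transform of an ample divisor. Then $|mD|$ defines $\Phi$ for large $m$, and it has no base point where $\Phi$ is a local isomorphism. So the locus where $\Phi$ is not a local isomorphism is $\bB_+(D)$.
\end{proof}

\begin{cor}
Let $X$ and $X'$ be $\Q$-factorial terminal projective symplectic varieties. Every isomorphism $X_{reg}\cong X'_{reg}$ extends to an isomorphism $X\cong X'$.
\end{cor}

\section{Jumping fibers and semismall contractions}

We now prove Theorem D. Let $X$ be smooth of dimension $2n$, let $T$ be a component of $Z_2$, and let $d\ge2$ be the generic fiber dimension over $T$. Shrink $Z$ so that it is affine, $Z_2=T$, and all fibers over $T$ have dimension $d$.

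Lemma \ref{upper} gives $\dim T+2d\le2n$. The local flow of $H_f$ on $Z$ lifts to the flow of $H_{\pi^*f}$ on $X$, so it preserves the dimension of the fibers. By Lemma \ref{strata}, $T$ is then the closure of a stratum, and $\dim T$ is even. Arguing by contradiction, we assume throughout this section that
\begin{equation}\label{defect}
\dim T+2d\le2n-2 .
\end{equation}

\begin{lem}\label{pure}
If $\pi$ factors through a proper birational morphism $\gamma:X\to Z'$ with $Z'$ normal, then every component of $\Exc(\gamma)$ is a divisor.
\end{lem}
\begin{proof}
By Theorem A, a component of codimension $r\ge2$ is swept out by fibers of dimension $r$. So it lies over $T$, and $r\le d$. Then $2n-r\le\dim T+d$, which contradicts (\ref{defect}).
\end{proof}

In particular $\Exc(\pi)$ is a divisor. Fix a component $B$ of it. We shall show that all fibers of $B\to Z$ have dimension at most one. Since $B$ is arbitrary, this contradicts $d\ge2$.

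As $Z$ is affine and $\pi$ is birational, there is an effective divisor whose negative is $\pi$-ample. Apply the relative cone theorem \cite[Theorem 3.25]{KM} to a small multiple of it. The cone of curves of $X/Z$ is then generated by finitely many contractible rays, each spanned by a rational curve. By the negativity lemma $B$ is negative on one of them. Let $\gamma:X\to Z'$ be its contraction. Then $-B$ is $\gamma$-ample, and $\Exc(\gamma)=B$ by Lemma \ref{pure}. The image $S=\gamma(B)$ is the singular locus of $Z'$ and has dimension $2n-2$.

By Lemma \ref{strata}, $\dim\Sing S\le2n-4$. Along the stratum $S_{reg}$ the Hamiltonian flows trivialize $\gamma$. So there $\gamma$ is locally analytically the product of a manifold with the minimal resolution of a Du Val singularity (see also \cite[Theorem 2.3]{Ka2} and \cite{Na1,Wi}). A component $\ell$ of such a fiber with $j$ neighbors has $B\cdot\ell=j-2$, and this must be negative. So the type is $A_1$ or $A_2$.

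Consider the rational curves contracted by $\gamma$ that have the least degree with respect to $-B$. Let $M$ be an irreducible component of the normalized space of these curves \cite[II.2]{Ko}. Let $p:U\to M$ be its universal $\PP^1$-bundle and $\nu:U\to X$ the evaluation. We use three standard facts.
\begin{enumerate}
\item The curves cannot break, so $M$ is proper over $Z'$.
\item By bend and break, only finitely many members pass through two given distinct points \cite[II.5]{Ko}.
\item $\dim M\ge2n-2$. This is Ran's estimate, which holds for curves contracted by a projective birational morphism from a quasi-projective symplectic manifold (\cite{Wi}, \cite[\S2.1]{WW}).
\end{enumerate}

Let $M_T\subset M$ be the preimage of $T$. By the second fact and (\ref{defect}),
$$\dim M_T\le\dim T+2d-2\le2n-4 .$$
Outside $M_T$ the map $M\to Z$ has finite fibers. Hence $\dim M=2n-2$, the map $M\to S$ is onto, and $\nu(U)=B$.

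Let $S^0$ be the part of $S_{reg}$ that does not lie over $T$, and let $M^0$, $U^0$, $B^0$ be its preimages. The complements of $S^0$, $M^0$ and $U^0$ have codimension at least $2$ in $S$, $M$ and $U$. By the product structure, $M^0\to S^0$ is the \'etale cover, of degree $1$ or $2$, that parametrizes the components of the fibers. Moreover $U^0$ is the normalization of $B^0$.

\begin{lem}\label{Msymp}
$M$ is a symplectic variety.
\end{lem}
\begin{proof}
Pull $\omega_{Z'}$ back to a resolution of $M$ by Theorem \ref{pull}. Over $M^0$ the resulting form is non-degenerate by Lemma \ref{strata}. It is closed, because its pull-back to $U^0$ is $\nu^*\omega_X$. Since $M\setminus M^0$ has codimension at least $2$, the form is non-degenerate on $M_{reg}$.
\end{proof}

\begin{lem}\label{immersion}
Each fiber of $\pi$ over $Z\setminus T$ contains only finitely many singular points of $B$.
\end{lem}
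\begin{proof}
Let $\ell$ be a member of $M\setminus M_T$, with ideal $I$. Near $\pi(\ell)$ the fibers have dimension at most one, and $R^1\pi_*\cO_X=0$. So $H^1(\cO_X/I)=H^1(\cO_X/I^2)=0$. Thus $\ell\cong\PP^1$, and its normal bundle $N$ satisfies $H^1(N^*)=0$. All summands of $N$ therefore have degree at most $1$.

The form gives an exact sequence
$$0\to N_0\to N\to\Omega^1_\ell\to0,\qquad N_0=T_\ell^\perp/T_\ell .$$
The bundle $N_0$ is self-dual, so its summands have degree $-1$, $0$ or $1$. Hence $h^0(N)=h^0(N_0)=2n-2$. It follows that the Hilbert scheme is smooth at $\ell$, and that $M\setminus M_T$ is an open subset of it.

The bundle $N_0$ is non-trivial exactly when $H^0(N_0(-1))\ne0$. Since $\chi(N_0(-1))=0$, this happens on a divisor of $M\setminus M_T$ or not at all. It does not happen on $M^0$, by the product structure. So $N_0$ is always trivial, and over $Z\setminus T$ the map $\nu$ is a finite immersion.

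At a point with only one preimage, $B=\nu(U)$ is therefore smooth. So a singular point of $B$ lies on two distinct members of $M$. A one-dimensional fiber has only finitely many such points.
\end{proof}

\begin{lem}\label{sweep}
For every irreducible closed $\Delta\subset M$ we have $\dim\nu(p^{-1}\Delta)=\dim\Delta+1$.
\end{lem}
\begin{proof}
Counting dimensions fiberwise over $Z'$, we may assume that $\Delta$ maps to a point of $Z'$.

{\it Type $A_1$.} Here $U^0\cong B^0$. The null direction of $\omega|_{B^0}$ is tangent to the fibers, so $\omega$ identifies the normal bundle of $B^0$ with $\Omega^1_{U^0/M^0}$. Since $U$ is normal, this extends to an isomorphism
$$\nu^*\cO_X(B)\cong\Omega^1_{U/M}.$$
Suppose that $\Delta$ contains a curve. The ruled surface over the normalization of this curve maps generically finitely into a fiber of $\gamma$. So $(\nu^*B)^2>0$ on it. But the relative canonical class of a ruled surface has square zero. Hence $\Delta$ is a point.

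{\it Type $A_2$.} Let $Q^0=\Sing B^0$, and let $Q$ be its closure in $X$. Then $Q^0\cong S^0$, and $\omega|_{Q^0}$ is non-degenerate. So the normal bundle of $Q^0$ in $X$ has trivial determinant. The Hessian of the equation of $B$ is a non-degenerate quadratic form on this rank two bundle, with values in $\cO_X(B)$. Its discriminant trivializes $\cO_X(2B)|_{Q^0}$.

We check that $Q\setminus Q^0$ has codimension at least $2$ in $Q$. Its part over $T$ has dimension at most $\dim T+d\le2n-4$. By Lemma \ref{immersion} the remaining part has finite fibers over $S\setminus S^0$, so it too has dimension at most $2n-4$.

Therefore $\cO_X(2B)$ is trivial on the normalization of $Q$. As $-B$ is $\gamma$-ample, $Q\to Z'$ is finite. Every member of $M^0$ meets $Q$, and hence so does every member of $M$. It follows that all members of $\Delta$ pass through one point $x$. By bend and break, $\nu|_{p^{-1}\Delta}$ has finite fibers away from $x$.
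\end{proof}

\begin{proof}[Proof of Theorem D]
Let $M\to M'\to Z$ be the Stein factorization. The first map is proper and birational. Suppose that it is not an isomorphism. By Lemma \ref{Msymp} and Theorem A, a component of its exceptional locus has generic fibers of some dimension $\rho\ge1$, and an image of dimension $2n-2-2\rho$. This component lies in $M_T$, so $2n-2-2\rho\le\dim T$. By Lemma \ref{sweep}, $\rho+1\le d$. Together these give $\dim T+2d\ge2n$, contrary to (\ref{defect}).

So $M\to Z$ is finite, and all fibers of $B=\nu(U)$ over $Z$ have dimension at most one. As noted after Lemma \ref{pure}, this is a contradiction. Thus (\ref{defect}) is false, and $\codim T=2d$.
\end{proof}

\section{Further examples and speculations}

The examples of this section prove Proposition E.

\begin{exmp}
Let $Z$ be the nilpotent cone of $\mathfrak{sl}_3$ and let $X=\{(\xi,\ell)\in Z\times\PP^2:\xi\ell=0\}$. Over $\PP^2$ this is a bundle whose fiber is the product of $\C^2$ with a quadric cone, so $X$ is normal. The Springer resolution factors through $X$, so $X$ is symplectic by Lemma \ref{transfer}. The fiber of $X\to Z$ over $\xi$ is $\PP(\ker\xi)$. Hence $Z_2=\{0\}$ has codimension $6$, while $d=2$.
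\end{exmp}

For the smooth examples fix $g\ge2$ and $w\ge1$. Consider $2\times2$ matrices $A_1,\dots,A_{2g}$ and linear maps $i:\C^w\to\C^2$, $j:\C^2\to\C^w$ with
$$\sum_{k=1}^g[A_k,A_{g+k}]+ij=0 .$$
Let $\fM_0$ be the affine quotient by $GL_2$. Let $\fM$ be the quotient of the open set where the image of $i$ generates $\C^2$ under the $A_k$; the action on this set is free. These are the quiver varieties for two vertices joined by $w$ edges, with $g$ loops at the first vertex and dimension vector $(2,1)$. The other generic stability condition is obtained by transposing.

\begin{lem}\label{quiver}
The fibers of $\fM\to\fM_0$ have dimension at most $d=2g+2w-3$. Equality holds exactly over the copy of $\C^{2g}$ where the $A_k$ are scalar and $i=j=0$.
\end{lem}
\begin{proof}
A fiber consists of the stable representations with a given semisimplification. Let $K$ be the largest subspace of $\ker j$ invariant under the $A_k$. The quotient by $K$ is the simple factor that involves the second vertex, so $\dim K$ is constant on a fiber. If $K=0$, the fiber is a point.

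If $\dim K=1$, take a basis adapted to $K$ and fix the two simple factors. The remaining $2g+w$ entries of $A$ and $i$ satisfy one linear equation, which is non-trivial because $j\neq0$. A group of dimension $2$ acts freely on the stable solutions. So the fiber has dimension at most $2g+w-3<d$.

If $K=\C^2$, then $j=0$. The fiber has dimension at most $e+2w-4$, where $e$ is the dimension of the set of possible tuples $A$. If $A$ is irreducible, then $e=3<2g+1$. Otherwise $A$ preserves a line, which depends on one parameter. It is then triangular, with prescribed diagonal entries $a,b\in\C^{2g}$ and off-diagonal entries $u\in\C^{2g}$. The equation says that $u$ is orthogonal to $a-b$ for the standard symplectic form. So $e\le2g$ if $a\ne b$, and $e=2g+1$ if $a=b$. In the last case a generic pair $(A,i)$ is stable, and the fiber has dimension $d$.
\end{proof}

To pass to projective varieties we use \cite[Theorem 1.1]{AS}. Let $v$ be the primitive Mukai vector of a pure one-dimensional sheaf on a K3 surface, with non-zero Euler characteristic. Let $H$ be a generic polarization adjacent to a polarization $H_0$. Near a polystable sheaf $\bigoplus\cE_k^{n_k}$, the morphism $M_H(v)\to M_{H_0}(v)$ is isomorphic to the natural morphism of quiver varieties, for a generic stability condition, near the origin. The dimension vector is $(n_k)$. The quiver has $\frac12\dim\Ext^1(\cE_k,\cE_k)$ loops at $k$, and $\dim\Ext^1(\cE_k,\cE_l)$ edges between $k$ and $l$.

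\begin{exmp}\label{k3}
By \cite[Corollary 2.9]{Mo} there is a K3 surface with Picard lattice $\Z C\oplus\Z R$, where
$$C^2=2g-2,\qquad C\cdot R=w,\qquad R^2=-2 .$$
The class $2C+wR$ has positive square and is orthogonal to $R$. Using reflections and a sign change, we may assume that it is nef and that $R$ is effective. Then $R$ is a smooth rational curve, and every other irreducible curve has class $\delta=xC+yR$ with $x>0$. If $y\ge0$, then $C\cdot\delta\ge2$. If $y<0$, then
$$x\,C\cdot\delta=\delta^2+|y|(xw+2|y|)\ge\delta^2+x+2 .$$
So $C$ is ample and $2C+R$ is nef, and neither has degree $1$ on an elliptic curve. By \cite{SD} both linear systems contain smooth irreducible curves.

Let $\cE$ be a line bundle with $\chi=2g-2$ on a smooth curve in $|C|$. Let $\cF$ be a line bundle with $\chi=w$ on $R$. They are stable of the same slope for $H_0=C$. The Mukai vector $v$ of $\cE^{\oplus2}\oplus\cF$ is primitive. So $X=M_H(v)$ is a projective hyperk\"ahler manifold of dimension
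$$(2C+R)^2+2=8g+4w-8 .$$
The morphism $X\to M_{H_0}(v)$ is an isomorphism over the stable locus, which is non-empty. Let $\pi:X\to Z$ be its Stein factorization.

We have $\dim\Ext^1(\cE,\cE)=2g$, $\dim\Ext^1(\cE,\cF)=w$ and $\Ext^1(\cF,\cF)=0$. So the local model at $\cE^{\oplus2}\oplus\cF$ is $\fM\to\fM_0$. By Lemma \ref{quiver}, $Z_d$ has a component $T$ of dimension $2g$ with generic fiber dimension $d$. It satisfies
$$\codim T=6g+4w-8=2d+2(g-1)>2d .$$
Thus $T$ is not relevant. In any stratification of $\pi$, the stratum through a generic point of $T$ lies locally in $T$. So $\pi$ is not strictly semismall.

For $w=1$, the number $d=2g-1$ takes every odd value $\ge3$. The even values $\geq4$ are obtained by taking the product of $\pi$ with the contraction of $R$ on the K3 surface.

For $w\ge2$ the contraction is small. Apart from copies of $\cF$, a strictly polystable sheaf has either one stable summand of class $2C+yR$ with $y\le0$, or two of classes $C+y_1R$ and $C+y_2R$ with $y_1+y_2\le1$. Stable sheaves of class $\delta$ and given slope depend on $\delta^2+2$ parameters. So the strictly polystable locus has dimension at most $\max(8g-6,\,4g+2w-2)$, and its codimension is at least $6$. By Theorem A no divisor is contracted. The case $g=w=2$ has dimension $16$.
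\end{exmp}

We have no upper bound for the failure of relevance when $k\ge3$. Example \ref{k3} with $w=1$ has $\codim T=3d-1$, and we know no smooth example that does worse. This suggests the following replacement for strict semismallness, which we leave open.

\begin{question}
Let $\pi:X\to Z$ be a projective birational morphism from a smooth symplectic variety onto a normal variety. Let $T$ be a component of some $Z_k$ with $k\geq1$, with generic fiber dimension $d$. Is $\codim T\le3d-1$?
\end{question}

By Theorems A and D the answer is yes for $k\le2$.

\end{document}
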